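\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Pe}{P_{\mathrm{e}}}

\begin{document}
\title{A Short Proof of the Lagrange--Dual Lower Bound\\
to the Error Exponent of the Typical Random Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self--contained proof is given of Merhav's five--parameter lower bound
to the error exponent of the typical random code, for the i.i.d.\ ensemble and
mismatched stochastic likelihood decoding. The original proof goes through type
class enumeration, a concentration estimate for the scores of the wrong
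codewords, and Lagrange duality. The present one uses only the inequalities of
Jensen, H\"older and Minkowski and the subadditivity of fractional powers. The
main observation is that the remainder term left by H\"older's inequality obeys
the same estimate as the error probability, and can therefore be absorbed. The
proof also shows that the bound holds at every block length, with no correction
term.
\end{abstract}

\section{Introduction}

Following the work of Barg and Forney \cite{BF02} and of Nazari {\it et al.}
\cite{NAP14}, Merhav \cite{trc} determined the error exponent of the typical
random code (TRC) for fixed composition codes over a discrete memoryless channel
(DMC). This exponent is the decay rate of $\exp\{\bE\ln\Pe\}$, where $\Pe$ is the
error probability of a randomly drawn code. In \cite[Theorem 2]{dual}, he then
gave a Gallager--style lower bound to the TRC exponent of the i.i.d.\ ensemble
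under mismatched stochastic likelihood decoding. That bound has five scalar
parameters, and it links the expurgated exponent at rate zero with the random
coding exponent at high rates.

The derivation in \cite{dual} has three layers. It starts from the proof in
\cite{trc}, which uses a double--exponential estimate from \cite{gld} for the
lower tail of the total score of the wrong codewords. It then redoes the moment
analysis of the type class enumerators for the i.i.d.\ ensemble. Finally, it
dualizes the resulting optimization over joint distributions by a chain of
minimax arguments.

The closest direct approach is that of Cocco, Guill\'en i F\`abregas and
Font--Segura \cite{CGF22}, who take fractional moments of Gallager's bound. They
cover general channels and pairwise independent ensembles, and they also treat
mismatch. Their main theorem gives the larger of two separately derived
exponents, $E_{\mathrm{ex}}(2R)+R$ and $E_{\mathrm{r}}(R)$, where
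$E_{\mathrm{ex}}$ and $E_{\mathrm{r}}$ are the expurgated and random coding
exponents. In the setting of \cite{dual}, these correspond to two particular
choices of the parameters. We are not aware of an earlier direct proof of the
full five--parameter bound.

This paper gives such a proof. It has the following features.
\begin{enumerate}
\item None of the three layers above is needed. There are no types, no
concentration estimates and no minimax theorem, and no result on TRC exponents
is invoked.
\item The conclusion holds for every block length.
\item The codewords need only be pairwise independent.
\end{enumerate}

Several ingredients are borrowed. The starting point is Gallager's bound
\cite{Gallager65}, adapted to the likelihood decoder in the manner of
\cite{SMF15}. H\"older's inequality with a tilting function of the channel
output is the device of Duman and Salehi \cite{DS98}, as generalized by Shamai
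and Sason \cite{SS02}. Fractional moments go back to Gallager's expurgated bound
and are used for typical codes in \cite{trc} and \cite{CGF22}. The use of two
different fractional powers mirrors the treatment of the enumerators in
\cite{trc} and \cite{dual}. What is added here is the Minkowski step
(\ref{mink}) and the absorption argument (\ref{absorb}), which together handle
the minimization in the formula.

Section \ref{nab} fixes the notation and the model. Section \ref{mrd} states the
theorem and explains the idea of the argument. Section \ref{proof} contains the
proof.

\section{Notation and Background}
\label{nab}

\subsection{Notation}

Capital letters stand for random variables, and bold letters for vectors of
length $n$. Distributions and channels are extended to vectors as products, so
that $P(\bx)=\prod_iP(x_i)$ and $W(\by|\bx)=\prod_iW(y_i|x_i)$. The symbol $\bE$
denotes expectation over the random code. Logarithms are natural,
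$\ln 0=-\infty$ and $0^0=1$. We refer to the inequality
$(\sum_ia_i)^r\le\sum_ia_i^r$, valid for $a_i\ge0$ and $0<r\le1$, as
{\it subadditivity}.

\subsection{Background}

Let $W$ be a DMC with finite input and output alphabets $\calX$ and $\calY$. The
code $\calC_n=\{\bX_0,\ldots,\bX_{M-1}\}$ consists of $M$ independent codewords,
each with distribution $P(\bx)$. We delete the input letters with $P(x)=0$, and
then the output letters that cannot occur.

The decoder is specified by a second channel $\tW$ and a number $\beta>0$. Given
$\by$, it outputs $m$ with probability proportional to $\tW^\beta(\by|\bX_m)$.
This is the generalized likelihood decoder of \cite{gld} with the metric used in
\cite{dual}. Its error probability is
\begin{equation}
\label{pe}
\Pe(\calC_n)=\frac1M\sum_{m}\sum_{\by}W(\by|\bX_m)\sum_{m'\ne m}
\frac{\tW^\beta(\by|\bX_{m'})}{\sum_{k}\tW^\beta(\by|\bX_k)}.
\end{equation}
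Here and below, terms in which the factor $W$ vanishes are omitted. Both $W$ and
$\tW$ may have zero entries, provided that $\tW(y|x)>0$ whenever $W(y|x)>0$.
This is exactly the condition for (\ref{pe}) to be defined for every code in the
ensemble.

The TRC exponent $E_{\mathrm{trc}}(R,P)$ is the limit of
$-\frac1n\bE\ln\Pe(\calC_n)$ as $n\to\infty$, with $M=e^{nR}$. Our bound applies
to the lower limit, so the existence of the limit plays no role.

\section{Main Result and Discussion}
\label{mrd}

\subsection{Main Result}

For $\sigma,\tau,\theta\ge0$, $\lambda>0$ and $\zeta\ge1+\theta$, define
\begin{equation}
\label{zdef}
z_\lambda(x,x')=\sum_{y}W(y|x)\,\frac{\tW^{\sigma+\tau}(y|x')}
{\tW^\sigma(y|x)\big[\sum_{\tilde x}P(\tilde x)
\tW^{1/\lambda}(y|\tilde x)\big]^{\lambda\tau}}
\end{equation}
and
\begin{equation}
\label{Fdef}
\begin{split}
F(\sigma,\tau,\lambda,\theta,\zeta)={}&
-\zeta\ln\Bigg\{\sum_xP(x)\bigg[\sum_{x'}P(x')\,
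z_\lambda^{1/(1+\theta)}(x,x')\bigg]^{(1+\theta)/\zeta}\Bigg\}\\
&-(\zeta+\theta-\lambda\tau)R.
\end{split}
\end{equation}

\begin{theorem}
\label{main}
In the setting of Section \ref{nab}, let $R\ge0$. For every $n\ge1$ and every
positive integer $M\le e^{nR}$,
\begin{equation}
\label{bound}
-\frac1n\bE\ln\Pe(\calC_n)\ \ge\
\sup_{0\le\sigma\le\beta}\ \sup_{0\le\tau\le\beta-\sigma}\ \inf_{\lambda>0}\
\sup_{\theta\ge0}\ \sup_{\zeta\ge1+\theta}F(\sigma,\tau,\lambda,\theta,\zeta).
\end{equation}
In particular, $E_{\mathrm{trc}}(R,P)$ is at least the right--hand side of
(\ref{bound}).
\end{theorem}

The last assertion gives \cite[Theorem 2]{dual}. The infimum there also includes
the endpoint $\lambda=0$, which can only make it smaller.

\subsection{Discussion}

The difficulty lies in the bracket in the denominator of (\ref{zdef}) and in the
infimum over $\lambda$. In \cite{dual}, they describe how large the scores of
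the wrong codewords typically are. To use them in this way, one has to know that
most codes do attain such scores, for all output vectors at once.

We make no claim of this kind, and treat the bracket only as a tilting function.
Tilting leaves a remainder, indexed by $\lambda$, and it bounds the normalized
expected log--error probability by a weighted average of $-F$ and this
remainder. By Minkowski's inequality, the same weighted average also bounds the
remainder with index $(1+\theta)/(\sigma+\tau)$. The infimum of the remainders
is thus bounded in terms of itself, with a coefficient less than one. Since the
inequality is needed at every index, $F$ enters through its infimum over
$\lambda$.

Two further facts come out of the argument, and are verified at the end of
Section \ref{proof}. First, if the two indices are made equal, no minimization
is needed: for $\sigma>0$ and $\sigma+\tau\le\beta$,
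\begin{equation}
\label{diag}
-\frac1n\bE\ln\Pe(\calC_n)\ \ge\
F\Big(\sigma,\tau,\frac{1+\theta}{\sigma+\tau},\theta,\zeta\Big).
\end{equation}
For example, let $\tW=W$, $0<\varrho\le1$ and $\beta\ge1/(1+\varrho)$, and take
$\sigma=\frac{\varrho}{1+\varrho}$, $\tau=\frac{1-\varrho}{1+\varrho}$,
$\theta=0$ and $\zeta=1$. The right--hand side of (\ref{diag}) is then
Gallager's $E_0(\varrho)-\varrho R$. In \cite{dual}, this classical value is
recovered from the formula under the assumption that $\lambda=1+\varrho$ is a
global minimizer. With (\ref{diag}), that assumption is not required.

Second, the asymptotic bound holds whenever $\frac1n\ln M\to R$. The rounding of
$e^{nR}$ is therefore immaterial, and at $R=0$ any subexponential number of
codewords is allowed.

\section{Proof}
\label{proof}

Fix $\sigma>0$ and $\tau\ge0$ with $\sigma+\tau\le\beta$. The endpoint
$\sigma=0$ will follow by a limit. Put
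\[
s=\sigma+\tau,\qquad \gamma=\sigma/s\in(0,1],
\]
and define, for $\lambda>0$,
\[
t_\lambda(\by)=\Big[e^{nR}\sum_{\bx}P(\bx)\tW^{1/\lambda}(\by|\bx)\Big]^\lambda>0,
\qquad
S_m(\by)=\sum_{m'\ne m}\tW^s(\by|\bX_{m'}).
\]
For a non--negative array $f=\{f_m(\by)\}$, which may depend on the code, let
\[
L(f)=\frac1n\bE\ln\bigg[\frac1M\sum_m\sum_{\by}
\frac{W(\by|\bX_m)}{\tW^\sigma(\by|\bX_m)}\,f_m(\by)\bigg].
\]
There are finitely many codes, so $L(f)<\infty$. Since $t_\lambda>0$, the
{\it remainder} $L(t_\lambda^\sigma)$ is finite.

\paragraph{Gallager's bound.}
Write $q_k=\tW(\by|\bX_k)$. The fraction in (\ref{pe}) is at most
$\min\{1,(q_{m'}/q_m)^\beta\}\le(q_{m'}/q_m)^s$. Hence the sum over $m'$ is at
most $\min\{1,S_m(\by)/q_m^s\}\le S_m^\gamma(\by)/q_m^\sigma$, and so
\begin{equation}
\label{gallager}
\frac1n\bE\ln\Pe(\calC_n)\le L(S^\gamma).
\end{equation}

\paragraph{The main inequality.}
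Fix $\lambda>0$, $\theta\ge0$ and $\zeta\ge1+\theta$. Write $\rho=1+\theta$,
$\mu=\rho/s$ and $F=F(\sigma,\tau,\lambda,\theta,\zeta)$. We claim that
\begin{equation}
\label{key}
\max\big\{L(S^\gamma),\,L(t_\mu^\sigma)\big\}\le
-\gamma F+(1-\gamma)L(t_\lambda^\sigma).
\end{equation}
The two terms on the left are $L(f^\gamma)$ for $f=S$ and for $f=t_\mu^s$. Since
$\gamma\tau=(1-\gamma)\sigma$, we have
$f^\gamma=(ft_\lambda^{-\tau})^\gamma(t_\lambda^\sigma)^{1-\gamma}$. H\"older's
inequality for the sum over $(m,\by)$ gives
\begin{equation}
\label{holder}
L(f^\gamma)\le\gamma L(ft_\lambda^{-\tau})+(1-\gamma)L(t_\lambda^\sigma).
\end{equation}
It remains to show that $L(ft_\lambda^{-\tau})\le-F$ for both choices of $f$.

On functions of $\by$, consider the weighted $\ell^\rho$ seminorm
\[
\|h\|_{\bx}=\bigg[\sum_{\by}
\frac{W(\by|\bx)}{\tW^\sigma(\by|\bx)\,t_\lambda^\tau(\by)}\,
|h(\by)|^\rho\bigg]^{1/\rho},
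\]
and set
\[
U_m=\big\|f_m^{1/\rho}\big\|_{\bX_m}^\rho,\qquad
B(\bx)=e^{nR}\sum_{\bx'}P(\bx')\big\|\tW^{s/\rho}(\cdot|\bx')\big\|_{\bx}.
\]
Thus $nL(ft_\lambda^{-\tau})=\bE\ln[\frac1M\sum_mU_m]$. We check that in both
cases,
\begin{equation}
\label{cond}
\bE\big\{U_m^{1/\rho}\,\big|\,\bX_m\big\}\le B(\bX_m).
\end{equation}
For $f=S$, subadditivity gives
\[
U_m^{1/\rho}=\bigg[\sum_{m'\ne m}
\big\|\tW^{s/\rho}(\cdot|\bX_{m'})\big\|_{\bX_m}^\rho\bigg]^{1/\rho}
\le\sum_{m'\ne m}\big\|\tW^{s/\rho}(\cdot|\bX_{m'})\big\|_{\bX_m},
\]
and (\ref{cond}) follows because each $\bX_{m'}$ is independent of $\bX_m$ and
$M\le e^{nR}$. For $f=t_\mu^s$, the choice $\mu=\rho/s$ means that
$f^{1/\rho}=t_\mu^{1/\mu}$. By Minkowski's inequality,
\begin{equation}
\label{mink}
U_m^{1/\rho}=\Big\|e^{nR}\sum_{\bx'}P(\bx')\tW^{s/\rho}(\cdot|\bx')\Big\|_{\bX_m}
\le B(\bX_m).
\end{equation}
This proves (\ref{cond}). Now,
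\begin{align}
\bE\ln\Big[\frac1M\sum_mU_m\Big]
&\le\zeta\ln\bE\Big\{\Big(\frac1M\sum_mU_m\Big)^{1/\zeta}\Big\}\nonumber\\
&\le\zeta\ln\Big[M^{-1/\zeta}\sum_m\bE\big\{U_m^{1/\zeta}\big\}\Big]\nonumber\\
&\le(\zeta-1)nR+\zeta\ln\sum_{\bx}P(\bx)B^{\rho/\zeta}(\bx)\ =\ -nF.
\label{chain}
\end{align}
The first line is Jensen's inequality, and the second is subadditivity. The
third uses $M\le e^{nR}$ and (\ref{cond}), together with the conditional Jensen
inequality for the concave function $u\mapsto u^{\rho/\zeta}$. For the final
equality, note that
\[
\big\|\tW^{s/\rho}(\cdot|\bx')\big\|_{\bx}^\rho=
e^{-n\lambda\tau R}\prod_{i=1}^nz_\lambda(x_i,x_i'),
\]
so the sums over $\bx'$ and $\bx$ factor over the coordinates, and the
coefficient of $nR$ is $(\zeta-1)+\rho-\lambda\tau=\zeta+\theta-\lambda\tau$.
Inequalities (\ref{holder}) and (\ref{chain}) prove (\ref{key}).

\paragraph{Absorbing the remainder.}
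Let $E$ be any real number smaller than $\inf_\lambda\sup_{\theta,\zeta}F$, and
let
\[
K=\max\Big\{L(S^\gamma),\ \inf_{\lambda>0}L(t_\lambda^\sigma)\Big\}<\infty.
\]
We show that $K\le-E$, and for this we may assume that $K$ is finite. For each
$\lambda>0$, choose $\theta$ and $\zeta$ with $F\ge E$. Then (\ref{key}) gives
$K\le-\gamma E+(1-\gamma)L(t_\lambda^\sigma)$. Taking the infimum over
$\lambda$, we obtain
\begin{equation}
\label{absorb}
K\le-\gamma E+(1-\gamma)K.
\end{equation}
As $\gamma>0$, this means that $K\le-E$. By (\ref{gallager}), we conclude that
\begin{equation}
\label{done}
-\frac1n\bE\ln\Pe(\calC_n)\ge\inf_{\lambda>0}\ \sup_{\theta\ge0}\
\sup_{\zeta\ge1+\theta}F(\sigma,\tau,\lambda,\theta,\zeta).
\end{equation}

\paragraph{The endpoint $\sigma=0$.}
Let $0\le\tau\le\beta$ and $\epsilon>0$, and let $w\le1$ be the smallest
positive entry of $\tW$. Replacing $\beta$ by $\beta+\epsilon$ multiplies every
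nonzero score in (\ref{pe}) by a number in $[w^{n\epsilon},1]$, and hence
multiplies $\Pe(\calC_n)$ by at least $w^{n\epsilon}$. Replacing $\sigma=0$ by
$\sigma=\epsilon$ multiplies $z_\lambda$ by at most $w^{-\epsilon}$, and hence
lowers $F$ by at most $\epsilon\ln(1/w)$, uniformly in $\lambda$, $\theta$ and
$\zeta$. Thus (\ref{done}) for $(\beta+\epsilon,\epsilon,\tau)$ implies
(\ref{done}) for $(\beta,0,\tau)$ with a loss of at most $2\epsilon\ln(1/w)$.
Letting $\epsilon\to0$ proves Theorem \ref{main}. \hfill$\Box$

\bigskip

We close by verifying the side remarks made earlier. For (\ref{diag}), take
$\lambda=\mu$ in (\ref{key}). Since $L(t_\mu^\sigma)$ is finite, this gives
first $L(t_\mu^\sigma)\le-F$ and then $L(S^\gamma)\le-F$.

If we only know that $\frac1n\ln M\to R$, then for fixed $\lambda$, $\theta$ and
$\zeta$, each use of $M\le e^{nR}$ costs a factor $e^{o(n)}$. Hence (\ref{key})
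holds with $L$ replaced by $\limsup_nL$. The remainder is still finite, because
the sum over $\by$ in its definition is a product of $n$ factors from a fixed
finite set of positive numbers. The rest of the proof is unchanged.

Finally, independence of the codewords was used only in (\ref{cond}), where
pairwise independence suffices.

\end{document}
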